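\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pow}{\mathcal{P}}
\newcommand{\giry}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Np}{\mathbb{N}_{+}}
\newcommand{\trp}{\mathsf{tr}^{\mathrm{p}}}
\newcommand{\Lang}{\mathrm{Lang}}
\newcommand{\Run}{\mathrm{Run}}
\newcommand{\AccRun}{\mathrm{AccRun}}
\newcommand{\DelSt}{\mathrm{DelSt}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\rt}{\mathrm{rt}}
\newcommand{\law}{\operatorname{law}}
\newcommand{\restr}{{\upharpoonright}}

\title{A Short Coincidence Proof for\\ Coalgebraic Parity Trace Semantics}
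\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Urabe, Shimizu and Hasuo characterized the language of a parity tree automaton, nondeterministic or probabilistic, as the solution of a system of least and greatest fixed-point equations in a Kleisli category. We give a short proof of their theorem. The probabilistic case is derived from the nondeterministic one: fixing the outcomes of all random choices yields a deterministic automaton, and \emph{taking laws} sends the interim solutions of its equations to those of the original equations. One induction on priorities shows both that the solution exists and that it is the accepted language. We also show that the solution need not exist over an uncountable state space.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subparagraph*{Parity Automata, Coalgebraically}
An automaton that generates trees can be seen as a coalgebra in the Kleisli category of a monad, the monad describing how the automaton branches. Without an acceptance condition, its language is the greatest homomorphism into the coalgebra of trees~\cite{Jacobs,Cirstea}. Urabe, Shimizu and Hasuo~\cite{USH} added the \emph{parity} condition by splitting the homomorphism equation according to priorities. The equations for odd priorities are solved as least fixed points, and those for even priorities as greatest ones. Their \emph{coincidence theorem} says that the solution is the conventional language, both for nondeterministic automata~\cite[Thm.~4.6]{USH} and for generative probabilistic ones~\cite[Thm.~5.11]{USH}. A second categorical description of the same semantics is given in~\cite{UH}.

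The difficult case is the probabilistic one. The unknowns are then subprobability measures on trees. These have no greatest element, so even the existence of a solution needs proof. The argument in~\cite{USH} introduces two more equational systems, one on sets of runs and one on probabilities. It connects the systems by two lemmas on homomorphisms of equational systems and an auxiliary automaton for divergence. It then extends probabilities to measures along a final sequence, using a limit-preservation theorem from~\cite{Schubert}.

\subparagraph*{Fixed Points and Random Trees}
Several ideas used below come from earlier work. The fixed-point description of nondeterministic parity automata goes back to Niwi\'nski~\cite{Niwinski,AN}, and our \S\ref{sec:nondet} is a version of the classical argument. Acceptance probabilities of branching processes are studied in~\cite{CDK}, and are expressed as nested fixed points over $[0,1]$ in~\cite{Mio,MM}.

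Closest to our method is the work of Niwi\'nski, Parys and Skrzypczak~\cite{NPS}, who transfer a fixed-point formula from random variables to their distributions. Their automata are finite and their random variables take values in a finite lattice; the transfer uses a purpose-built unary $\mu$-calculus. Stopping a transfinite iteration at a countable stage, up to a null set, is an old device, used for tree languages in~\cite{GMMS,NPS}. Driving a distributional equation by a tree of independent coins, and iterating it from boundary values of a prescribed law, is the technique of \emph{recursive tree processes} of Aldous and Bandyopadhyay~\cite{AB}. We rely on no theorem of these papers.

\subparagraph*{Contributions}
We prove both halves of the coincidence theorem in the generality of~\cite{USH}, including the existence of all interim solutions (Thm.~\ref{thm:nondet} and~\ref{thm:prob}). Our contribution is the following reduction. A probabilistic automaton $\X$ with states $X$ determines a deterministic automaton $\hat\X$ with states $X\times\Omega$, where a point of $\Omega$ lists the outcomes of all coin tosses. The interim solutions $S_i$ of $\X$ and $\hat S_i$ of $\hat\X$ are related by
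\begin{equation}\label{eq:intro}
  S_i\circ\law \;=\; \law\circ\,\hat S_i .
\end{equation}
The right-hand side is known explicitly from the nondeterministic half, so it supplies every fixed point we need. Only extremality has to be checked. For least fixed points it follows by countable stabilization, and for greatest ones by Fatou's lemma. None of the auxiliary systems, homomorphism lemmas or limit constructions mentioned above is needed.

Two points about the statement should be made at the outset. First, the set of accepting runs need not be Borel, so the conventional probabilistic language has to be read with the \emph{completed} measure on runs. Second, \cite[Thm.~5.4]{USH} separately asserts that a solution exists over every measurable state space. That assertion is false (Prop.~\ref{prop:counter}). The coincidence theorem concerns countable state spaces and is not affected.

\subparagraph*{Organization of the Paper}
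Notation and two textbook facts are in \S\ref{sec:prelim}, and the trace semantics is recalled in \S\ref{sec:semantics}. We treat nondeterministic automata in \S\ref{sec:nondet} and probabilistic ones in \S\ref{sec:prob}. One routine lemma and the counterexample are proved in the appendix. Numbered references to~\cite{USH} follow its arXiv version.

\section{Preliminaries}\label{sec:prelim}

\subsection{Trees and Branching Types}
Let $\Sigma$ be a ranked alphabet, with arities $|\sigma|\in\mathbb{N}$, and let $Z$ be the set of finite and infinite $\Sigma$-trees. Nodes are words over $\Np=\{1,2,\dots\}$. The root is $\varepsilon$, and a node $w$ labeled by $\sigma$ has the children $w1,\dots,w|\sigma|$. We write $t(w)$ for the label of $t$ at $w$, and $t_w$ for the subtree there. For the functor $FY=\coprod_{\sigma\in\Sigma}Y^{|\sigma|}$, the set $Z$ carries the final coalgebra $\zeta\colon Z\to FZ$. Its inverse builds the tree $\sigma(t_1,\dots,t_k)$ from a letter and $k=|\sigma|$ subtrees.

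If $\Sigma$ is countable, the labels generate a $\sigma$-algebra that makes $Z$ a standard Borel space. A measurable set $C\subseteq Z$ has \emph{finite depth} if, for some $m$, membership in $C$ depends only on the labels at depth less than $m$. These sets form an algebra that generates the $\sigma$-algebra.

We use two monads. The powerset $\pow Y$ is ordered by inclusion. The set $\giry Y$ of subprobability measures on a measurable space $Y$ is ordered by comparing values on every measurable set. Functions into either are ordered pointwise.

\subsection{Two Facts from Measure Theory}
Besides elementary measure theory we use the following.
\begin{description}
\item[(M1)] Every probability measure on a standard Borel space is the image of Lebesgue measure on $[0,1]$ under a Borel map~\cite[Lem.~3.22]{Kallenberg}.
\item[(M2)] (Lusin) Let $A$ and $B$ be standard Borel spaces. The projection to $A$ of a Borel subset of $A\times B$ is measurable for the completion of every finite measure on $A$~\cite[Thm.~21.10]{Kechris}.
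\end{description}
Fact (M2) serves only to make acceptance a measurable event, which the statement of the theorem already requires.

\section{Parity Automata and Their Trace Semantics}\label{sec:semantics}

The definitions in this section are those of~\cite{USH}, written out for the two monads.

\begin{definition}[NPTA, PPTA]
Let $T\in\{\pow,\giry\}$. A \emph{parity tree automaton} is a tuple $\X=((X_1,\dots,X_n),\Sigma,\delta,s)$ with states $X=X_1+\dots+X_n$, transitions $\delta\colon X\to TFX$ and initial states $s\in TX$. For $T=\pow$ it is \emph{nondeterministic} (an NPTA), and $X$ and $\Sigma$ are arbitrary. For $T=\giry$ it is \emph{probabilistic} (a PPTA), and $X$ and $\Sigma$ are countable and discrete.
\end{definition}

The states in $X_i$ have \emph{priority} $i$. We write $X_{\le i}$ and $X_{>i}$ for the evident unions. An infinite sequence of states is \emph{accepting} if the greatest priority that occurs in it infinitely often is even.

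Kleisli homomorphisms from $\delta$ to $\zeta$ are the fixed points of the operator $\Phi(g)=(J\zeta)^{-1}\odot\overline{F}g\odot\delta$ on $(TZ)^X$. Here $\odot$ is Kleisli composition, $J$ is the Kleisli inclusion, and $\overline F$ is the canonical lifting of $F$. We need only the explicit form of $\Phi$. For $T=\pow$ and $T=\giry$, respectively, it is
\begin{align}
\Phi(g)(x)&=\bigl\{\sigma(t_1,\dots,t_k)\bigm|(\sigma,x_1,\dots,x_k)\in\delta(x),\ t_j\in g(x_j)\text{ for all }j\bigr\},\notag\\
\Phi(g)(x)&=\sum_{(\sigma,x_1,\dots,x_k)}\delta(x)(\sigma,x_1,\dots,x_k)\cdot\sigma_*\bigl(g(x_1)\otimes\dots\otimes g(x_k)\bigr),\label{eq:Phi}
\end{align}
where $\sigma_*$ is push-forward along $\sigma\colon Z^k\to Z$.

\begin{definition}[trace semantics]\label{def:trace}
Let $\eta_i=\mu$ (least) for odd $i$ and $\eta_i=\nu$ (greatest) for even $i$. The equational system
\[
  u_i=_{\eta_i}\Phi([u_1,\dots,u_n])\restr X_i\qquad(i=1,\dots,n;\ \ u_i\in(TZ)^{X_i})
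\]
is solved in order of increasing priority. Its \emph{interim solutions} $S_i\colon(TZ)^{X_{>i}}\to(TZ)^X$ are defined by $S_0(v)=v$ and
\[
  H_{i,v}(u)=\Phi\bigl(S_{i-1}(u,v)\bigr)\restr X_i,\qquad
  S_i(v)=S_{i-1}(\eta_iH_{i,v},\,v).
\]
Here a pair $(u,v)$ is read as one function on $X_i+X_{>i}$, and $\eta_iH_{i,v}$ is the least or greatest fixed point of $H_{i,v}$. The system \emph{has a solution} if these fixed points exist for all $i$ and $v$. The solution is then $S_n\in(TZ)^X$, and the \emph{trace semantics} is $\trp(\X)=S_n\odot s$. That is, $\trp(\X)$ is $\bigcup_{x\in s}S_n(x)$ for an NPTA and $\sum_x s(x)\,S_n(x)$ for a PPTA.
\end{definition}

Note that $S_i(v)$ restricts to $v$ on $X_{>i}$ and to $\eta_iH_{i,v}$ on $X_i$.

\section{Coincidence for Nondeterministic Automata}\label{sec:nondet}

Let $\X$ be an NPTA. We describe every interim solution by runs that stop when they reach a parameter.

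\begin{definition}[$(i,v)$-run]
Let $0\le i\le n$ and $v\in(\pow Z)^{X_{>i}}$. An \emph{$(i,v)$-run} from $x$ on a tree $t$ labels a prefix-closed set of nodes of $t$ by states $\rho(w)$, with $\rho(\varepsilon)=x$, so that:
\begin{itemize}
\item if $\rho(w)\in X_{\le i}$, then all children $w1,\dots,wk$ are labeled and $(t(w),\rho(w1),\dots,\rho(wk))\in\delta(\rho(w))$;
\item if $\rho(w)\in X_{>i}$, then no child of $w$ is labeled and $t_w\in v(\rho(w))$; such a node is an \emph{exit};
\item every infinite branch of labeled nodes is accepting.
\end{itemize}
For $i=n$ there are no exits, and these are the usual accepting runs. The \emph{language} $\Lang(\X)$ is the set of trees with an accepting run from some $x\in s$.
\end{definition}

\begin{lemma}\label{lem:runs}
For all $i$ and $v$ the following hold.
\begin{enumerate}
\item $S_i(v)$ is defined, and $S_i(v)(x)$ is the set of trees with an $(i,v)$-run from $x$.
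\item Let $i$ be odd, $x\in X_i$ and $u\in(\pow Z)^{X_i}$. If $H_{i,v}(u)(y)\subseteq u(y)$ for every $y\in X_i$ reachable from $x$ in zero or more transitions, then $S_i(v)(x)\subseteq u(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R_i(v)(x)$ be the set of trees with an $(i,v)$-run from $x$. Clearly $R_0=S_0$. Assume $R_{i-1}=S_{i-1}$ and put $H=H_{i,v}$. For $x\in X_i$, we then have $t\in H(u)(x)$ if and only if $t$ carries a \emph{$u$-block} from $x$. By this we mean a transition from $x$ at the root, followed by an $(i-1,(u,v))$-run on each immediate subtree.

Put $a=R_i(v)\restr X_i$. Cutting a run at its first nodes of priority $i$, and conversely grafting runs at those nodes, shows $R_i(v)=R_{i-1}(a,v)$. Removing or adding the root transition shows $a=\Phi(R_i(v))\restr X_i$. Both steps use only that acceptance of a branch depends on its tail. Hence $a=H(a)$, and it remains to show that $a$ is the greatest or least fixed point.

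\smallskip\noindent\textbf{Case: $i$ is even.}
Let $u=H(u)$ and $t\in u(x)$. Choose a $u$-block on $t$ from $x$. The subtree at each of its exits of priority $i$ again carries a $u$-block; attach one, and continue forever. An infinite branch of the result either stays in one block eventually, or meets the even, maximal priority $i$ infinitely often. Either way it is accepting. So $t\in a(x)$.

\smallskip\noindent\textbf{Case: $i$ is odd.}
Let $u$ and $x$ be as in item~2, and let $\rho$ be an $(i,v)$-run on $t$ from $x$. Call a node $w$ \emph{bad} if $\rho(w)\in X_i$ and $t_w\notin u(\rho(w))$. Every bad node $w$ has a bad proper descendant. Otherwise, cutting $\rho$ below $w$ at the next nodes of priority $i$ would give a $u$-block, and $t_w\in H(u)(\rho(w))\subseteq u(\rho(w))$. A bad root would therefore give a branch that meets the odd, maximal priority $i$ infinitely often, which is impossible. So $a(x)\subseteq u(x)$. This shows that $a$ is the least fixed point, and it proves item~2.
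\end{proof}

Taking $i=n$ gives the first half of the coincidence theorem.

\begin{theorem}[coincidence, nondeterministic case]\label{thm:nondet}
For every NPTA $\X$ the equational system has a solution, and $\trp(\X)=\Lang(\X)$.\qed
\end{theorem}

\section{Coincidence for Probabilistic Automata}\label{sec:prob}

Throughout this section $\X$ is a PPTA.

\subsection{Fixing the Coins}

Place an independent uniform coin at every possible node. That is, let $\Omega=[0,1]^{\Np^*}$, and let $P$ be the completed product of Lebesgue measures. For $r\in\Omega$ define $r_w\in\Omega$ by $r_w(w')=r(ww')$. Each $r_w$ has law $P$, and $r(\varepsilon),r_1,r_2,\dots$ are independent. For each $x\in X$, use (M1) to choose a Borel map $d_x\colon[0,1]\to FX+\{\bot\}$ whose law is $\delta(x)$ on $FX$, with the missing mass on $\bot$.

\begin{definition}[$\hat\X$]
The NPTA $\hat\X$ has the states $X_i\times\Omega$ of priority $i$, and the transitions
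\[
\hat\delta(x,r)=
\begin{cases}
\bigl\{(\sigma,(x_1,r_1),\dots,(x_k,r_k))\bigr\}&\text{if }d_x(r(\varepsilon))=(\sigma,x_1,\dots,x_k),\\
\emptyset&\text{if }d_x(r(\varepsilon))=\bot.
\end{cases}
\]
Its initial states play no role. We write $\hat\Phi$, $\hat H_{i,V}$ and $\hat S_i$ for its operators.
\end{definition}

Each state of $\hat\X$ has at most one transition. Follow the transitions from $(x,r)$, and stop at states of priority greater than $i$, which we again call exits. The resulting tree is the \emph{$i$-unfolding} of $(x,r)$. Its state at a node $w$ has the form $(y,r_w)$. A node is \emph{dead} if it is not an exit and has no transition. Lem.~\ref{lem:runs} now reads as follows.
\begin{itemize}
\item[($\dagger$)] The set $\hat S_i(V)(x,r)$ is nonempty if and only if the $i$-unfolding of $(x,r)$ has no dead node, all its infinite branches are accepting, and $V$ is nonempty at all its exits. In that case its elements are obtained from the letters of the $i$-unfolding by grafting, at each exit, an element of the value of $V$ there.
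\end{itemize}

\begin{definition}[sample, law]
Let $Y\subseteq X$. A \emph{sample} on $Y$ is a function $U\colon Y\times\Omega\to\pow Z$ whose values have at most one element, and for which
\[
\{U(y)\in B\}:=\{r\in\Omega\mid U(y,r)\cap B\neq\emptyset\}
\]
is $P$-measurable for all $y\in Y$ and measurable $B\subseteq Z$. Its \emph{law} $\law U\in(\giry Z)^Y$ is given by $(\law U)(y)(B)=P\{U(y)\in B\}$.
\end{definition}

Thus a sample is a family of partially defined random trees. The next lemma is routine; see Appendix~\ref{app:samples}.

\begin{lemma}\label{lem:samples}
\begin{enumerate}
\item Every $u\in(\giry Z)^Y$ is the law of a sample. If $u\le u'$, then $u$ and $u'$ are the laws of samples $U\subseteq U'$.
\item If $G$ is a sample on $X$, then so is $\hat\Phi(G)$, and $\law\hat\Phi(G)=\Phi(\law G)$.
\item If $V$ is a sample on $X_{>i}$, then $\hat S_i(V)$ is a sample on $X$.
\end{enumerate}
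\end{lemma}

\subsection{Interim Solutions Are Laws}

We can now prove~\eqref{eq:intro}.

\begin{lemma}\label{lem:key}
For $0\le i\le n$ the interim solution $S_i$ is everywhere defined, and $S_i(\law V)=\law\hat S_i(V)$ for every sample $V$ on $X_{>i}$.
\end{lemma}

\begin{proof}
The case $i=0$ is trivial; assume the claim for $i-1$. By Lem.~\ref{lem:samples}(1), every parameter has the form $v=\law V$. Put $H=H_{i,v}$ and $\hat H=\hat H_{i,V}$. Let $W=\eta_i\hat H$, which is the restriction of $\hat S_i(V)$ to priority $i$ and hence a sample. By Lem.~\ref{lem:samples}(2,3) and the induction hypothesis, $\hat H$ sends samples to samples and
\begin{equation}\label{eq:commute}
  \law\hat H(U)=H(\law U).
\end{equation}
So $\law W$ is a fixed point of $H$. Since $\hat H$ is monotone, \eqref{eq:commute} and Lem.~\ref{lem:samples}(1) also show that $H$ is monotone. It suffices to prove $\law W=\eta_iH$, because then
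\[
S_i(v)=S_{i-1}(\law W,\law V)=\law\hat S_{i-1}(W,V)=\law\hat S_i(V).
\]
Let $u$ be any fixed point of $H$.

\smallskip\noindent\textbf{Case: $i$ is odd.}
We show $\law W\le u$. For countable ordinals $\alpha$, define $U_\alpha$ by $U_0=\emptyset$, $U_{\alpha+1}=\hat H(U_\alpha)$, and unions at limits. The sequence increases and stays below $W$. By induction, each $U_\alpha$ is a sample with $\law U_\alpha\le u$. At successors this follows from~\eqref{eq:commute} and monotonicity of $H$, and at limits from continuity of $P$ along increasing sequences.

A value $U_\alpha(y,r)$ changes at most once as $\alpha$ grows. For fixed $y\in X_i$, the events
\[
\{r\mid U_{\alpha+1}(y,r)\ne U_\alpha(y,r)\}
\]
are therefore pairwise disjoint, and only countably many of them have positive probability. As $X_i$ is countable, there is a countable $\alpha$ for which the event is null for every $y$. There are countably many nodes $w$, and each $r_w$ has law $P$. So for almost every $r$,
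\[
\hat H(U_\alpha)(y,r_w)=U_\alpha(y,r_w)\qquad\text{for all $y\in X_i$ and all $w$.}
\]
For $x\in X_i$, this covers all states of priority $i$ reachable from $(x,r)$. Lem.~\ref{lem:runs}(2) gives $W(x,r)\subseteq U_\alpha(x,r)$ for almost every $r$. Hence $\law W\le\law U_\alpha\le u$.

\smallskip\noindent\textbf{Case: $i$ is even.}
We show $u\le\law W$. Take a sample $U$ with law $u$ and put $U_k=\hat H^k(U)$. By~\eqref{eq:commute}, every $U_k$ has law $u$. We claim that, for $x\in X_i$ and $C\subseteq Z$ of finite depth,
\begin{equation}\label{eq:limsup}
  \limsup_{k\to\infty}\,\{U_k(x)\in C\}\ \subseteq\ \{W(x)\in C\}.
\end{equation}

Indeed, a tree $t\in U_k(x,r)$ carries $k$ successive layers of blocks, as in the proof of Lem.~\ref{lem:runs}. Since $\hat\X$ is deterministic, these blocks follow the $i$-unfolding of $(x,r)$. This has two consequences for the unfolding.
\begin{itemize}
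\item A node with fewer than $k$ proper ancestors of priority $i$ either has a transition, with the same letter as $t$, or is an exit where the subtree of $t$ belongs to $V$.
\item An infinite branch with fewer than $k$ nodes of priority $i$ eventually stays in one block, and so is accepting.
\end{itemize}
If $r$ belongs to the left-hand side of~\eqref{eq:limsup}, this holds for arbitrarily large $k$, with $t\in C$. Branches that meet priority $i$ infinitely often are accepting because $i$ is even. So $W(x,r)=\{t^*\}$ for some $t^*$, by ($\dagger$). The first consequence also shows that $t$ and $t^*$ agree at depth less than $k$. Taking $k$ large gives $t^*\in C$, which proves~\eqref{eq:limsup}.

By Fatou's lemma for events,
\[
u(x)(C)=\limsup_{k\to\infty}P\{U_k(x)\in C\}\le P\{W(x)\in C\}=(\law W)(x)(C).
\]
The monotone class theorem extends this inequality from the algebra of finite-depth sets to all measurable sets.
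\end{proof}

\subsection{The Conventional Language and Coincidence}

We recall the conventional language from~\cite[Def.~5.7 and~5.9]{USH}. A \emph{run} of $\X$ is a tree labeled by $\Sigma\times X$ that respects arities. It is \emph{accepting} if all its infinite branches are. The runs form a standard Borel space $\Run$, and the accepting ones form a subset $\AccRun$. The map $\DelSt\colon\Run\to Z$ erases the states.

A \emph{partial run} $\xi$ is a finite tree of the same kind, except that leaves may also be labeled $(\ast,x)$. Its root state is $\rt(\xi)$. Its \emph{cylinder} $\Cyl(\xi)$ consists of the runs obtained by replacing each leaf $(\ast,x)$ with a run whose root state is $x$.

\begin{definition}[language of a PPTA]
The probability of not diverging is $N(x)=\inf_mN_m(x)$, where
\[
N_0(x)=1,\qquad N_{m+1}(x)=\sum_{(\sigma,x_1,\dots,x_k)}\delta(x)(\sigma,x_1,\dots,x_k)\prod_jN_m(x_j).
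\]
The weight of a partial run is defined by
\[
p(\ast,x)=N(x),\qquad
p\bigl((\sigma,x)(\xi_1,\dots,\xi_k)\bigr)=\delta(x)\bigl(\sigma,\rt(\xi_1),\dots,\rt(\xi_k)\bigr)\prod_jp(\xi_j).
\]
Let $\mu^{\Run}$ be the completion of the measure on $\Run$ that gives $\Cyl(\xi)$ the value $s(\rt(\xi))\,p(\xi)$. The \emph{language} of $\X$ is the measure on $Z$ given by
\[
\Lang(\X)(B)=\mu^{\Run}\bigl(\DelSt^{-1}(B)\cap\AccRun\bigr).
\]
\end{definition}

At most one measure has these values on cylinders. Indeed, the cylinders together with $\emptyset$ form a generating $\pi$-system, and the sets $\Cyl(\ast,x)$ partition $\Run$. The proof below exhibits such a measure. The set $\AccRun$ is $\mu^{\Run}$-measurable by (M2): its complement is the projection of the Borel set of pairs of a run and a non-accepting infinite branch of it.

\begin{theorem}[coincidence, probabilistic case]\label{thm:prob}
For every PPTA $\X$ the equational system has a solution, and $\trp(\X)(B)=\Lang(\X)(B)$ for every measurable $B\subseteq Z$.
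\end{theorem}

\begin{proof}
By Lem.~\ref{lem:key} the solution exists and equals $\law\hat S_n$.

Let $D_x$ be the set of $r$ for which the $n$-unfolding of $(x,r)$ has no dead node. Let $\rho_x\colon D_x\to\Run$ send $r$ to this unfolding with the coins erased. We use twice the independence of $r(\varepsilon),r_1,r_2,\dots$. First, by induction on $m$, the probability of having no dead node at depth less than $m$ is $N_m(x)$. Hence $P(D_x)=N(x)$. Second, by induction on $\xi$, the probability $P(\rho_x^{-1}\Cyl(\xi))$ is $p(\xi)$ if $\rt(\xi)=x$, and $0$ otherwise. Therefore
\[
\mu^{\Run}(A)=\sum_xs(x)\,P(\rho_x^{-1}A)
\]
for Borel sets $A$. Since $P$ is complete, the formula extends to all $\mu^{\Run}$-measurable $A$ (terms with $s(x)=0$ being omitted). Finally, ($\dagger$) gives $\{\hat S_n(x)\in B\}=\rho_x^{-1}(\DelSt^{-1}(B)\cap\AccRun)$. Thus
\[
\trp(\X)(B)=\sum_xs(x)\,P\{\hat S_n(x)\in B\}=\Lang(\X)(B).\qedhere
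\]
\end{proof}

\begin{remark}[general polynomial functors]
A standard Borel polynomial functor in the sense of~\cite{USH} is isomorphic to $Y\mapsto\coprod_k\Sigma_k\times Y^k$ with each $\Sigma_k$ standard Borel. Lem.~\ref{lem:samples} and~\ref{lem:key} hold for such alphabets with the same proofs, once the sum in~\eqref{eq:Phi} is read as an integral. So the trace semantics exists for every such functor whenever the state space is countable.
\end{remark}

Neither countability of the state space nor completion of the measure can simply be dropped. In the first item below, Def.~\ref{def:trace} is read as in~\cite{USH}, with the unknowns ranging over measurable maps $X_i\to\giry Z$. The proof is in Appendix~\ref{app:counter}, and nothing above depends on it.

\begin{proposition}\label{prop:counter}
Let $\Sigma$ consist of one binary letter, and let $n=3$.
\begin{enumerate}
\item There is a measurable $\delta\colon X\to\giry FX$ on a standard Borel space $X=X_1+X_2+X_3$ whose equational system has no solution.
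\item There is a PPTA with two states for which $\AccRun$ is not Borel.
\end{enumerate}
\end{proposition}

Item~2 contradicts \cite[Lem.~5.8]{USH} as stated. Item~1 contradicts \cite[Thm.~5.4]{USH}, and also the Kleene-style result \cite[Lem.~2.11]{USH} from which that theorem is derived.

\appendix
\section{Deferred Proofs}

\subsection{Proof of Lem.~\ref{lem:samples}}\label{app:samples}

\begin{proof}
(1) For each $y$, put the measures $u(y)$ and $u'(y)-u(y)$ on the two copies of $Z$ in $Z+Z+\{\bot\}$, and the remaining mass on $\bot$. By (M1) this is the law of a Borel function of $r(\varepsilon)$. Let $U(y,r)$ contain the outcome if it lies in the first copy, and let $U'(y,r)$ contain it if it lies in either copy. Taking $u'=u$ gives the first assertion.

(2) If $d_x(r(\varepsilon))=\bot$, then $\hat\Phi(G)(x,r)$ is empty. If $d_x(r(\varepsilon))=(\sigma,x_1,\dots,x_k)$, then
\[
\hat\Phi(G)(x,r)=\{\sigma(t_1,\dots,t_k)\mid t_j\in G(x_j,r_j)\text{ for all }j\}.
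\]
This defines a sample. The $r_j$ have law $P$ and are independent of each other and of $r(\varepsilon)$. So, given the transition, the law of the value is $\sigma_*\bigl(\bigotimes_j(\law G)(x_j)\bigr)$. Averaging over the transition gives~\eqref{eq:Phi}.

(3) By ($\dagger$), the values have at most one element. Fix $x$. The content of the $i$-unfolding of $(x,r)$ at any given node is a Borel function of $r$. Hence the $r$ with a non-accepting infinite branch form the projection of a Borel subset of $\Omega\times\Np^{\mathbb N}$, which is measurable by (M2). The other two conditions in ($\dagger$) are countable Boolean combinations of Borel sets and of events $\{r\mid V(y,r_w)\ne\emptyset\}$. These events are measurable because $r\mapsto r_w$ preserves $P$. Finally, each label of the resulting tree is either a letter of the unfolding, or a label of the tree in $V(y,r_w)$ for an exit $w$. It is therefore a measurable function of $r$.
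\end{proof}

\subsection{Proof of Prop.~\ref{prop:counter}}\label{app:counter}

\begin{proof}
Let $X$ be the space of full binary trees whose nodes carry the priority $2$ or $3$. Let $X_i$ consist of those with root priority $i$, so that $X_1=\emptyset$. Let $A\subseteq X_3$ consist of the trees in which every branch meets priority $3$ only finitely often.

The set $A$ is a well-known non-Borel set (cf.~\cite{NW}). To see this, send a nonempty tree $\Theta\subseteq\mathbb N^*$ to the element of $X_3$ that has priority $3$ exactly at the nodes $1^{a_1}2\cdots1^{a_k}2$ with $(a_1,\dots,a_k)\in\Theta$. This map is continuous. The preimage of $A$ is the set of well-founded trees, which is not Borel~\cite[Thm.~27.1]{Kechris}.

For item~2, take a PPTA with one state of priority $2$ and one of priority $3$. Its runs are the elements of $X$, and $\AccRun\cap X_3=A$.

For item~1, let $\delta(x)$ be the Dirac measure at the pair $(x_1,x_2)$ of immediate subtrees of $x$. Here $Z$ is a point, $\giry Z=[0,1]$, and $\Phi(g)(x)=g(x_1)\,g(x_2)$. Let $E(x)$ be the set of prefix-minimal non-root nodes of priority $3$ in $x$. For Borel $v\colon X_3\to[0,1]$, put
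\[
K(v)(x)=\prod_{w\in E(x)}v(x_w)\qquad(x\in X).
\]
Then $K(v)\restr X_2$ is a Borel fixed point of $H_{2,v}$. It is the greatest one, because unfolding the equation $m$ times bounds any fixed point by the product over the $w\in E(x)$ of depth at most $m$. Consequently the last equation has the operator $H_3(v)=K(v)\restr X_3$.

Every fixed point $v$ of $H_3$ equals $1$ on $A$. Indeed, $v(x)<1$ implies $v(x_w)<1$ for some $w\in E(x)$, and repeating this produces a branch that meets priority $3$ infinitely often.

Now let $y\in X_3\setminus A$. Choose a branch of $y$ that meets priority $3$ infinitely often. Let $Y$ be the countable set of subtrees of $y$ rooted at the nodes of priority $3$ on this branch. Define a Borel function $v_y$ on $X_3$ by $v_y(x)=0$ if $x_w\in Y$ for some $w$, and $v_y(x)=1$ otherwise. Then $H_3(v_y)(x)=0$ exactly when $x_w\in Y$ for some $w\ne\varepsilon$. Every member of $Y$ has a member of $Y$ as a subtree below its root, so $H_3(v_y)=v_y$. Moreover $v_y(y)=0$.

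A least fixed point of $H_3$ would thus be $1$ on $A$ and $0$ on $X_3\setminus A$. No Borel function has this property.
\end{proof}

\end{document}
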